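\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{Th}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}

\newcommand{\mb}{\mathbf}
\newcommand{\bb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\mr}{\mathrm}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{MICZ-Kepler Problems of All Magnetic Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known MICZ-Kepler problems in dimension $D$ carry a single magnetic
charge, which can only be $0$ or $1/2$ when $D$ is even. We construct, for
every $D\ge3$, MICZ-Kepler problems whose charge is a dominant weight of
$\mr{Spin}(D+1)$, and we find all their bound states. We then prove that they
exhaust the rotation invariant Schr\"odinger operators, with arbitrary gauge
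field and matrix potential, which have an attractive Coulomb term and a
Runge--Lenz vector of the usual form.
\end{abstract}

\section{Introduction}

The degenerate spectrum of the Kepler problem is explained by the Runge--Lenz
vector. McIntosh and Cisneros \cite{MC} and Zwanziger \cite{Z} found that this
vector survives when the nucleus is given a magnetic charge, provided that an
inverse square potential is added. Iwai \cite{Iwai} extended these MICZ-Kepler
problems to dimension five, and Meng \cite{M1} to every dimension $D\ge3$.
Meng's hamiltonians have the form
\[
 h=-\frac12\Delta_A+\frac{W}{2r^2}-\frac1r ,
\]
where $A$ is the canonical connection on the bundle associated with the
irreducible $\mr{Spin}(D-1)$-module of highest weight $(|t|,\dots,|t|,t)$, and
$W$ is a constant. The charge $t$ is any half integer if $D$ is odd, but it is
$0$ or $1/2$ if $D$ is even. These problems have a $\so(2,D+1)$ dynamical
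symmetry \cite{MZ,M2}, and no other irreducible module satisfies the quadratic
identity on which the construction rests \cite{M3}.

A second line of work, begun by Pron'ko and Stroganov \cite{PS}, has no gauge
field and a matrix Coulomb potential. Nikitin found such systems for every
spin in dimension three \cite{N1}, and for spins $0$, $1/2$ and $1$ in every
dimension \cite{N2}, where he left the case of a general representation open.
Quesne \cite{Q} treated the spin $1/2$ system by means of $\so(D+1,1)$ and
proposed higher spin as a problem.

The main observation of this paper is that the restrictions on the magnetic
charge disappear when the gauge module is allowed to be reducible. Its
components must then be coupled by the connection, and each must feel its own
Coulomb charge. In this way every highest weight of $\mr{Spin}(D-1)$ occurs as
the top weight of a MICZ-Kepler problem, in even as well as odd dimensions.
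Moreover, the resulting list is complete.

In section 2 we define the problems and state the results. In section 3 we
construct and classify the gauge fields. In section 4 we find the conditions
for a Runge--Lenz vector to exist, and derive the symmetry algebra. In section
5 we determine the bound states. One computation is left to the appendix.

Several of our tools are borrowed. Section 3 adapts the method behind the
Gelfand--Tsetlin formulas \cite{GT}, using the resolvent of Perelomov and
Popov \cite{PP} and identities of a kind familiar from twisted Yangians and
Brauer algebras \cite{Mol,Naz}. The passage to a Sturm operator and to
$\so(D+1,1)$ is used in \cite{MZ,Q} for the systems considered there. The
gauge modules were suggested by the restriction of unitary representations of
$\mr{Spin}(D+1,1)$ to a parabolic subgroup, for which see \cite{LOY}; that
theory is not needed in the proofs.

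\section{The main results}

Let $D\ge3$, $m=D-1$ and $k=\lfloor m/2\rfloor$. Greek indices run from $0$ to
$m$, the indices $a,b,c$ run from $1$ to $m$, and these indices are summed
when repeated. We write $r=|x|$, $n=x/r$, and $o$ for the unit vector on the
$0$-th axis. The irreducible $\mr{Spin}(m)$-module with highest weight
$\sigma$ is denoted by $V_\sigma$. We put
\[
 \rho_j=\frac m2-j,\qquad l_j=\sigma_j+\rho_j\qquad(1\le j\le k),
\]
so that the Casimir operator $c_2$ equals $\sum_j(l_j^2-\rho_j^2)$ on $V_\sigma$.

Take any $\mr{Spin}(D)$-equivariant hermitian bundle of finite rank over
$\bb R^D_*=\bb R^D\setminus\{0\}$, with an invariant unitary connection
$\nabla$, and put $\pi_\alpha=-i\nabla_\alpha$. A \emph{central hamiltonian}
is an operator
\[
 h=\half\pi_\alpha\pi_\alpha+U
\]
with $U$ an invariant hermitian endomorphism field. The rotations have
hermitian generators $L_{\alpha\beta}$, normalized so that
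$[L_{\alpha\beta},v_\gamma]=i\delta_{\alpha\gamma}v_\beta-i\delta_{\beta\gamma}v_\alpha$
for a vector operator $v$. A \emph{Runge--Lenz vector} for $h$ is a vector
operator
\begin{equation}\label{RL}
 A_\beta=\half\{\pi_\alpha,L_{\beta\alpha}\}+G_\beta
\end{equation}
which commutes with $h$, the $G_\beta$ being hermitian endomorphism fields. Up
to sign, the vectors of \cite{M1,N1,N2} are of this form.

Radial parallel transport identifies the bundle with the pull-back of
$\mr{Spin}(D)\times_{\mr{Spin}(m)}V$, where $V$ is the fibre at $o$. Let
$S_{ab}$ be the generators of $\so(m)$ on $V$. At the point $ro$ we then have
\begin{equation}\label{conn}
 \pi_0=\pi_0^{\rm can},\qquad \pi_a=\pi_a^{\rm can}-T_a/r ,
\end{equation}
where $\pi^{\rm can}$ is the canonical connection and $T_a=T_a(r)$ is a
hermitian $\so(m)$-vector operator on $V$. Any such $T$ defines an invariant
connection. Invariant fields are specified by their values on the ray through
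$o$. We set
\begin{equation}\label{FW}
 F_{ab}=S_{ab}+i[T_a,T_b],\qquad W=\frac1mF_{ab}S_{ab}.
\end{equation}

A \emph{magnetic charge} is a dominant integral weight
$\mu=(\mu_1,\dots,\mu_{k+1})$ of $\mr{Spin}(D+1)$ such that
\[
 \mu_{k+1}\ne0\ \text{ or }\ \mu_k=0\quad(D\text{ odd}),\qquad\qquad
 \mu_{k+1}\in\{0,\half\}\quad(D\text{ even}).
\]
For odd $D$, the problem with $\mu_{k+1}<0$ is by definition the mirror image
of the one with $|\mu_{k+1}|$, so we assume $\mu_{k+1}\ge0$. Let
\[
 \mathcal B_\mu=\{\sigma:\ \sigma_j-\mu_j\in\bb Z,\ \
 \mu_1\ge\sigma_1\ge\mu_2\ge\dots\ge\mu_k\ge\sigma_k\ge\mu_{k+1}\},\qquad
 V(\mu)=\bigoplus_{\sigma\in\mathcal B_\mu}V_\sigma .
\]
By the branching rule, $V(\mu)$ is a subspace of the irreducible
$\mr{Spin}(D)$-module $V^\flat$ with highest weight $(\mu_1,\dots,\mu_k)$ for
odd $D$, and $\mu$ for even $D$. Let $S_{\alpha\beta}$ be the generators on
$V^\flat$. For $\sigma\ne\sigma'$ in $\mathcal B_\mu$, define the block of
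$T_a$ from $V_\sigma$ to $V_{\sigma'}$ by
\begin{equation}\label{T}
 (T_a)_{\sigma'\sigma}
 =\sqrt{\frac{\xi^2-(\mu_{k+1}-\frac12)^2}{\xi^2-\frac14}}\;(S_{0a})_{\sigma'\sigma},
 \qquad \xi=\frac{c_2(\sigma')-c_2(\sigma)}2 ,
\end{equation}
and let the diagonal blocks be zero. The block of $S_{0a}$ vanishes unless
$\sigma'-\sigma$ is a unit vector. In that case $|\xi|\ge1$ and the radicand
is positive. Finally, let $Q$ act on $V_\sigma$ by the positive number
\[
 Q_\sigma=\prod_{j=1}^k\frac{\mu_{j+1}+\rho_j}{\sigma_j+\rho_j}\qquad(0/0=1).
\]

\begin{Def}
The $D$-dimensional MICZ-Kepler problem with magnetic charge $\mu$ has the
fibre $V(\mu)$, the connection given by (\ref{conn}) and (\ref{T}), and the
hamiltonian
\[
 h_\mu=\frac12\pi_\alpha\pi_\alpha+\frac W{2r^2}-\frac Qr .
\]
\end{Def}

\begin{Th}\label{main}
For every $D\ge3$ and every magnetic charge $\mu$ the following hold.

1) The operator $A_\beta=\half\{\pi_\alpha,L_{\beta\alpha}\}-Qn_\beta$ commutes
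with $h_\mu$, and $[A_\alpha,A_\beta]=-2ih_\mu L_{\alpha\beta}$. Hence
$\so(D+1)$, $\so(D)\ltimes\bb R^D$ and $\so(D,1)$ act on the solutions of
negative, zero and positive energy respectively.

2) $h_\mu$ is bounded below on compactly supported smooth sections. The
negative spectrum of its Friedrichs extension consists of the eigenvalues
\[
 E_{I,\sigma}=-\frac{Q_\sigma^2/2}{\bigl(I+\mu_1+\frac{D-1}2\bigr)^2},
 \qquad I=0,1,2,\dots,\quad\sigma\in\mathcal B_\mu .
\]

3) On the Hilbert space $\ms H$ of negative energy states, $L$ and
$(-2h_\mu)^{-1/2}A$ generate a unitary action of $\mr{Spin}(D+1)$, and
\[
 \ms H=\widehat\bigoplus_{I\ge0,\ \sigma\in\mathcal B_\mu}\ms H_{I,\sigma},
\]
where $\ms H_{I,\sigma}$ has energy $E_{I,\sigma}$ and is irreducible with
highest weight $(I+\mu_1,\sigma_1,\dots,\sigma_k)$.

4) After each $\ms H_{I,\sigma}$ is dilated so that it decays like $e^{-r}$,
these spaces span an irreducible unitary $(\so(D+1,1),\mr{Spin}(D+1))$-module,
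which is dense in the space of $L^2$-sections for the weight $Q/r$.
\end{Th}

\begin{Th}\label{class}
Let $h$ be a central hamiltonian in dimension $D\ge3$ which has a Runge--Lenz
vector.

1) $T$ does not depend on $r$, and $U=U_\infty-Q/r+W/(2r^2)$, where $W$ is
given by (\ref{FW}) and $U_\infty$, $Q$ do not depend on $r$.

2) If $Q$ is positive definite, then $h$ is gauge equivalent to a direct sum
of hamiltonians $h_\mu$, in each of which the Coulomb term is multiplied by a
positive constant and a constant is added.

3) If $V$ is irreducible and $Q\neq0$, then $h$ is one of the hamiltonians of
\cite{M1}, up to the value of $Q$ and an additive constant.
\end{Th}

When $\mu_1=\dots=|\mu_{k+1}|$, the set $\mathcal B_\mu$ is a point, $T=0$,
$Q=1$ and $W=2c_2/m$. These are the problems of \cite{M1}, and Theorem
\ref{main} gives their known spectra. The charge $(1,0,\dots,0)$ with $D\ge4$
gives the spin $1$ hamiltonians of \cite{N2}. For even $D$, every highest
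weight of $\mr{Spin}(D-1)$ equals $(\mu_1,\dots,\mu_k)$ for exactly one
magnetic charge. Here are two examples.

For $D=3$ and $\mu=(t+1,t)$, $t>0$, we have $V=\bb C^2$, $T_1$ and $T_2$ are
the first two Pauli matrices, and
\[
 S_{12}=\mr{diag}(t+1,\,t),\qquad W=\mr{diag}(t^2-1,\,t^2+2t),\qquad
 Q=\mr{diag}\Bigl(\frac t{t+1},\,1\Bigr).
\]
For $D=4$ and $\mu=(t,\half)$, the fibre contains the spins
$\sigma=\frac12,\frac32,\dots,t$ of $\mr{Spin}(3)$, and
$E_{I,\sigma}=-\frac12(\sigma+\frac12)^{-2}(I+t+\frac32)^{-2}$.

Theorem \ref{class} has two limits. When $Q$ is not definite we reduce the
problem to matrix equations (Lemma \ref{det}) and give solutions for every
spin, but we do not list all solutions. Also, conserved vectors whose first
order part differs from (\ref{RL}), as for the spinning particle of \cite{DV},
are not considered.

\section{Generalized Dirac monopoles}

Let $V$ be a unitary $\so(m)$-module with isotypic components $V[\sigma]$, and
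$T$ a hermitian vector operator on it. Then $T=\sum_eT^e$, where $T^e_a$ maps
$V[\sigma]$ to $V[\sigma+e]$. Here $e$ runs over the vectors $\pm e_j$ and,
for odd $m$, also $0$. For a submodule $V'$ we write $T^eV'=\sum_aT^e_aV'$.
Since $V_\sigma\otimes\bb C^m$ is multiplicity free, $T^eV'$ is zero or
irreducible when $V'$ is irreducible.

We regard $m\times m$ matrices $Z$ of operators as operators on
$V\otimes\bb C^m$, and write $Z^t$ and $\tr Z$ for the transpose and the trace
in the matrix indices. Put
\[
 \mb S=(-iS_{ab}),\qquad \mb F=(-iF_{ab}),\qquad Y=\mb S+\frac{m-2}2 .
\]
On $V_{\sigma+e}\subset V_\sigma\otimes\bb C^m$ the operator $Y$ has the
eigenvalue $y_e$, where $y_{\pm e_j}=\pm l_j$ and $y_0=-\frac12$. For this
step from $\sigma$ to $\sigma+e$, the number $\xi$ of (\ref{T}) is
$y_e+\frac12$. The commutation relations give, on $V[\sigma]$,
\begin{gather}
 [c_2,T_a]=i\{S_{ab},T_b\},\qquad T^eY=y_eT^e,\qquad YT^e=-(y_e+1)T^e,\label{vec}\\
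 (YZ)^t=-Z^t(Y+1)-Z+\tr Z,\label{transp}
\end{gather}
where $T$ is read as a row or a column and $Z$ is any tensor operator of rank
two. Let $u_e=T^{-e}_aT^e_a$. The matrix $(T^{-e}_aT^e_b)$ commutes with
$\so(m)$ and is supported on the component $\sigma+e$ of
$V[\sigma]\otimes\bb C^m$. If $\Pi_e$ is the projection onto that component,
it follows that
\begin{equation}\label{proj}
 (T^{-e}_aT^e_b)=\frac{\dim V_\sigma}{\dim V_{\sigma+e}}\,u_e\,\Pi_e .
\end{equation}
The entries of $\Pi_e$ preserve every submodule of $V[\sigma]$.

We call a finite dimensional pair $(V,T)$ a \emph{monopole} if
\[
 \text{(I)}\quad \mb FY=W,\qquad\qquad
 \text{(II)}\quad [C,T_a]=0,\ \text{ where }\ C=c_2+T_aT_a+W .
\]
By (\ref{vec}) and (\ref{transp}), these conditions are respectively
equivalent to
\begin{equation}\label{alt}
 \half\{F_{ca},S_{ba}\}=W\delta_{bc},\qquad \{F_{ca},T_a\}+i[T_c,W]=0 .
\end{equation}
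The monopole is \emph{regular} if $T^e=0$ on $V[\sigma]$ whenever
$|y_e+\frac12|<1$. It is \emph{irreducible} if it is so under $S$ and $T$
together. The aim of this section is the following lemma.

\begin{Lem}\label{mono}
The pairs $(V(\mu),T)$ of (\ref{T}), together with their mirror images, are
precisely the irreducible regular monopoles.
\end{Lem}

Note first that (I) forces $F_{ab}$, and hence $[T_a,T_b]$, to preserve each
$V[\sigma]$. Indeed, $\mb F$ is hermitian, so it commutes with $Y$, and it
equals $WY^{-1}$ off the kernel of $Y$. The kernel consists of the components
$\sigma\pm e_k$ with $m$ even and $\sigma_k=0$. These weights determine
$\sigma$, and $\mb F$ commutes with $\so(m)$.

\subsection{Three auxiliary lemmas}

\begin{Lem}\label{box}
Let $V$ be a direct sum of finite dimensional modules, and suppose that
$[T_a,T_b]$ preserves each $V[\sigma]$.

1) If $e=\pm e_j$ and $e'=\pm e_{j'}$ with $j\ne j'$, then
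$T^eT^{e'}V'=T^{e'}T^eV'$ for every submodule $V'\subset V[\sigma]$.

2) If $V$ is multiplicity free and irreducible under $S$ and $T$, then its
highest weights form a product of intervals, and $T^e\neq0$ between any two
neighbouring ones.
\end{Lem}

\begin{proof}
1) On $V[\sigma]$ put $Z=(T^e_aT^{e'}_b)$, $Z'=(T^{e'}_aT^e_b)$ and
$d=y_e-y_{e'}$. By hypothesis $Z+Z'$ is symmetric. It is traceless, because
its trace is invariant. Apply (\ref{transp}) to $Z+Z'$ and use (\ref{vec}).
The result is
\[
 (d+1)Z'=dZ^t-Z .
\]
If $d=-1$, then $\sigma+e$ is not dominant and $Z'=0$. So the entries of $Z'$
are always linear combinations of those of $Z$, and by symmetry the converse
holds too.

2) Join $\sigma$ and $\sigma+e$, $e\ne0$, when $T^eV_\sigma\ne0$. This graph
is undirected and connected. By 1), consecutive steps of a path in different
directions may be interchanged. After cancelling opposite steps, any two
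vertices are joined by a monotone path whose steps may be taken in any order.
\end{proof}

Let $\eta=1$ for even $m$ and $\eta=\frac12$ for odd $m$. From now on
$\xi=z+\frac12$. On $V[\sigma]$ define $P(z)=\prod_j(z^2-l_j^2)$ and
\begin{equation}\label{Phi}
 \Phi(z)=z+\frac m2-\sum_e\frac{u_e}{z-y_e}-\frac W{z+1},\qquad
 p(z)=(z+\eta)P(z)\Phi(z).
\end{equation}

\begin{Lem}\label{gen}
1) If (I) holds, then $p=\xi^{2k+2}-\vartheta\,\xi^{2k}+\cdots$ is a
polynomial in $\xi^2$, and
\begin{equation}\label{theta}
 \vartheta=T_aT_a+W+\sum_jl_j^2+\frac{(k+1)(2k+1)}4-\frac{\eta m}2 .
\end{equation}
In particular $\vartheta-C$ is a constant depending only on $m$.

2) Let $V$ be multiplicity free. Suppose that $[T_a,T_b]$ preserves each
$V_\sigma$, and that $T^e=0$ whenever $|y_e+\frac12|<1$. If
$p(z)=p(-1-z)$ for some invariant operator in the place of $W$ in (\ref{Phi}),
then that operator is $W$, and (I) holds.
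\end{Lem}

The proof is in the appendix.

\begin{Lem}\label{top}
Let $(V,T)$ be a monopole, and $V^0\cong V_\tau$, $\tau_k\ge0$, a submodule on
which every $T^{e_j}$ vanishes and $C$ is a scalar. Let
\[
 p_0=(\xi^2-\nu^2)\prod_{j=1}^k\bigl(\xi^2-(\tau_j+\rho_j+\half)^2\bigr),
\]
with $\nu^2$ chosen so that the coefficient of $\xi^{2k}$ is $-\vartheta|_{V^0}$.
Put $V'_\sigma=\prod_j(T^{-e_j})^{\tau_j-\sigma_j}V^0$, which is zero or
irreducible. If $l_k>0$ or $\sigma_k=\tau_k$, then $p=p_0$ on $V'_\sigma$, and
$T^{e_j}V'_\sigma\subset V'_{\sigma+e_j}$, the latter being zero when
$\sigma_j=\tau_j$.
\end{Lem}

\begin{proof}
By Lemma \ref{box} the order of the factors in $V'_\sigma$ is immaterial. We
use induction on $\sum_j(\tau_j-\sigma_j)$ and assume $V'_\sigma\neq0$. By (II)
and Lemma \ref{gen}, $p-p_0$ has degree less than $k$ in $\xi^2$ on
$V'_\sigma$. The $k$ points $z=l_j$ give distinct values of $\xi^2$, so it is
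enough to show that $p(l_j)=p_0(l_j)$.

If $\sigma_j=\tau_j$, then $T^{e_j}V'_\sigma=0$ by Lemma \ref{box}. So
$u_{e_j}=0$ and $p(l_j)=0=p_0(l_j)$. (If $l_j=0$, use that $P$ has a double
zero there.)

If $\sigma_j<\tau_j$, then $l_j>0$ and $V'_\sigma=T^{-e_j}V'_{\sigma+e_j}$. By
induction, $u_{-e_j}$ acts on $V'_{\sigma+e_j}$ as the scalar
$-\Res_{z=-l_j-1}p_0/((z+\eta)P)$, with $P$ formed from $\sigma+e_j$. Now
(\ref{proj}) gives $T^{e_j}V'_\sigma\subset V'_{\sigma+e_j}$. Hence $u_{e_j}$
is a scalar on $V'_\sigma$, and taking traces gives
\[
 u_{e_j}|_{V'_\sigma}\dim V_\sigma=u_{-e_j}|_{V'_{\sigma+e_j}}\dim V_{\sigma+e_j}.
\]
By Weyl's dimension formula and $p_0(-l_j-1)=p_0(l_j)$, this says that
$u_{e_j}=-\Res_{z=l_j}p_0/((z+\eta)P)$ on $V'_\sigma$. That is,
$p(l_j)=p_0(l_j)$.
\end{proof}

\subsection{Proof of Lemma \ref{mono}}

Let $p_\mu$ be the polynomial $p_0$ with $\tau=(\mu_1,\dots,\mu_k)$ and
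\[
 \nu=\mu_{k+1}-\half\quad(m\text{ even}),\qquad\qquad\nu=0\quad(m\text{ odd}).
\]

\textbf{Existence.} The pair $(V^\flat,S_{0a})$ is a monopole with $F=0$ and
$W=0$, and its $C$ is the Casimir operator of $\so(D)$. Lemmas \ref{box} and
\ref{top} compute its $p$ on every $V_\sigma$ with $\sigma\in\mathcal B_\mu$.
By (\ref{theta}), its parameter $\nu^2$ is $\frac14$ for even $m$ and
$\mu_{k+1}^2$ for odd $m$. The radicand in (\ref{T}) is therefore the ratio of
$p_\mu$ to this polynomial. So the operator (\ref{T}) satisfies
\[
 u_e=-\Res_{z=y_e}\frac{p_\mu}{(z+\eta)P}\qquad
 (\sigma,\ \sigma+e\in\mathcal B_\mu,\ e\ne0).
\]

Apart from these poles, $p_\mu/((z+\eta)P)$ has at most a simple pole at
$z=-1$. Indeed, $p_\mu(y_e)=0$ if $e=0$ or $\sigma+e\notin\mathcal B_\mu$. The
denominator can have a double zero only at $-1$, or at $0$ when $l_k=0$, or at
$-\frac12$ when $l_k=\frac12$ and $m$ is odd. In the last two cases $p_\mu$
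has a double zero there as well. The polynomial part of the quotient is
$z+\frac m2$. Thus $p=p_\mu$ for a suitable invariant operator in the place of
$W$.

Next let $e,e'\ne0$ and $e+e'\ne0$. The paths from $\sigma$ to $\sigma+e+e'$
stay in $\mathcal B_\mu$ if their ends do, and (\ref{T}) multiplies them by
the same factor. Hence the corresponding block of $[T_a,T_b]$ vanishes, as it
does for $V^\flat$. Lemma \ref{gen} now gives (I), and shows that $C$ is a
scalar, which gives (II). The monopole is regular by construction. It is
irreducible because $T^e\ne0$ between neighbours.

\textbf{Uniqueness.} Let $(V,T)$ be an irreducible regular monopole. Then $C$
is a scalar. For even $m$, regularity shows that $\sigma_k$ is always
positive, always zero or always negative on $V$, and after a reflection we may
exclude the last case. Take an irreducible $V^0\subset V[\tau]$ with
$\sum\tau_j$ maximal. Lemma \ref{top} applies to every nonzero $V'_\sigma$. We
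claim that $p_0=p_\mu$ for a magnetic charge $\mu=(\tau,t)$.

If $m$ is odd, $\Phi$ has no pole at $-\frac12$ by regularity. So $\nu=0$, and
we take $t\in\{0,\frac12\}$ with $t-\tau_k\in\bb Z$.

If $m$ is even and $\tau_k=0$, then $\Phi$ has no pole at $0$ on $V^0$. So
$p_0$ has a double zero at $z=0$, which gives $\nu^2=\frac14$. We take $t=0$.

If $m$ is even and $\tau_k>0$, let $t>0$ be the least number with
$V'_{(\tau_1,\dots,\tau_{k-1},t)}\neq0$. On this space $u_{-e_k}=0$, so
$(z+1)\Phi$ has no pole at $-t$, and $p_0(-t)=0$. Since
$|t-\frac12|<\tau_j+\rho_j+\frac12$ for all $j$, we get
$\nu^2=(t-\frac12)^2$. This proves the claim.

It follows that $C$ has the same value on $V$ and $V(\mu)$. Apply Lemma
\ref{top} to $V\oplus V(\mu)$ with a diagonal copy of $V_\tau$ as $V^0$. Then
$\bigoplus V'_\sigma$ is stable under $S$ and $T$, projects onto both
summands, and contains $V_\tau$ only once. It is therefore the graph of an
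isomorphism, which by Schur's lemma is a multiple of a unitary one.
\hfill$\square$

\section{The hidden dynamical symmetry}

\begin{Lem}\label{det}
A central hamiltonian has a Runge--Lenz vector if and only if $T$ is
independent of $r$, $(V,T)$ is a monopole, and $U=U_\infty-Q/r+W/(2r^2)$ with
invariant hermitian operators $U_\infty$, $Q$ on $V$ such that
\begin{equation}\label{Q}
 [U_\infty,T_a]=[U_\infty,Q]=[C,Q]=0,\qquad (y_e+1)\,QT^e=y_e\,T^eQ
 \ \text{ on each }V[\sigma].
\end{equation}
In that case one may take $G_\beta=-Qn_\beta$.
\end{Lem}

\begin{proof}
Write $L_{\alpha\beta}=x_\alpha\pi_\beta-x_\beta\pi_\alpha+\Sigma_{\alpha\beta}$
and $\mathcal F_{\alpha\beta}=i[\pi_\alpha,\pi_\beta]$. At $ro$ we have
$\Sigma_{ab}=S_{ab}$ and $\Sigma_{0a}=T_a$. Since $\pi$ is a vector operator,
$\nabla_\gamma\Sigma_{\alpha\beta}=x_\alpha\mathcal F_{\beta\gamma}-x_\beta\mathcal F_{\alpha\gamma}$.
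Commuting $L_{0a}$ with an invariant scalar field $f$ or vector field $v$ of
endomorphisms gives, at $ro$,
\begin{equation}\label{der}
 r\nabla_af=-i[T_a,f],\quad r\nabla_av_0=-i[T_a,v_0]-v_a,\quad
 r\nabla_av_b=-i[T_a,v_b]+\delta_{ab}v_0 ,
\end{equation}
and similarly for tensors. Hence $r^2\mathcal F_{ab}=F_{ab}$ and
$r\mathcal F_{a0}=dT_a/dr$.

\textbf{The commutator.} With $g_\alpha=\half\{\pi_\gamma,\mathcal F_{\gamma\alpha}\}$
we have
\[
 i[h,A_\beta]=\half\{g_\alpha-\nabla_\alpha U,L_{\beta\alpha}\}
 +\half\{\pi_\gamma,\nabla_\gamma G_\beta\}+i[U,G_\beta].
\]
The second order part is $x_\alpha\mathcal F_{\alpha\gamma}\pi_\gamma\pi_\beta$.
It vanishes exactly when $T$ is constant, which we now assume. The current
$w_\alpha=\nabla_\gamma\mathcal F_{\gamma\alpha}$ then satisfies
$x_\alpha w_\alpha=0$ and $\nabla_\alpha w_\alpha=0$, whence
$[\Sigma_{\beta\alpha},w_\alpha]=i(1-m)w_\beta$. Moving the $\pi$'s to the
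right in $\half\{g_\alpha,L_{\beta\alpha}\}=g_\alpha L_{\beta\alpha}-\frac{im}2g_\beta$
gives
\[
 \Bigl(\mathcal F_{\gamma\alpha}\Sigma_{\beta\alpha}
 +\tfrac{i(m-2)}2\mathcal F_{\beta\gamma}-\tfrac i2x_\beta w_\gamma\Bigr)\pi_\gamma
 +\tfrac i2x_\beta\mathcal F_{\gamma\alpha}\mathcal F_{\gamma\alpha}
 -\tfrac i2w_\alpha\Sigma_{\beta\alpha}-\tfrac m4w_\beta .
\]
This operator is formally self-adjoint, so we may symmetrize it and keep the
hermitian parts of the coefficients. We obtain
$i[h,A_\beta]=\half\{M_{\beta\gamma},\pi_\gamma\}+Z_\beta$, where
\begin{align*}
 M_{\beta\gamma}&=\half\{\mathcal F_{\gamma\alpha},\Sigma_{\beta\alpha}\}
 -x_\beta\nabla_\gamma U+\delta_{\beta\gamma}\,r\partial_rU+\nabla_\gamma G_\beta,\\
 Z_\beta&=-\tfrac14w_\beta-\half\{\nabla_\alpha U,\Sigma_{\beta\alpha}\}+i[U,G_\beta].
\end{align*}

\textbf{The equation $M=0$.} We work at $ro$. The equations $M_{\beta0}=0$ say
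that $G$ does not depend on $r$. Then $M_{bb}=0$ gives the stated form of $U$.
Now separate the powers of $r$. The terms of degree $-2$ give (\ref{alt}). The
terms of degree $0$ give $[U_\infty,T_a]=0$. The terms of degree $-1$ say that
$G'_\beta=G_\beta+Qn_\beta$ is parallel.

We claim that $[W,G'_\beta]=0$. Being parallel, $G'$ commutes with $F$, and
$[T_a,G'_0]=iG'_a$ by (\ref{der}). Also $G'_0$ commutes with $S$, hence with
$W$. Commuting the second equation of (\ref{alt}) with $G_0'$ gives
$[W,G'_c]=-2iF_{ca}G'_a$, whereas (\ref{FW}) gives $m[W,G'_c]=2iF_{ca}G'_a$.
The claim follows.

\textbf{The equation $Z=0$.} In degree $0$ it reads
$n_\beta[U_\infty,Q]=[U_\infty,G'_\beta]$. The right side is parallel, so
$[U_\infty,Q]=0$ by (\ref{der}). In degree $-1$ it reads $[Q,G'_\beta]=0$.
Both hold if $G'=0$ and $[U_\infty,Q]=0$. In degree $-2$, by (\ref{vec}) and
(\ref{der}), it reads
\[
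 [C,Q]=0\quad(\beta=0),\qquad\qquad\{Q,T_b\}=[[c_2,T_b],Q]\quad(\beta=b).
\]
Since $[c_2,T^e]=(2y_e+1)T^e$, these are the remaining conditions in (\ref{Q}).

It remains to see that the part of degree $-3$ vanishes automatically. For
$\beta=0$ it is a multiple of $[C,W]$, which is zero by (II). At $o$ we have
$w_b=(\mb FT+T\mb F)_b$, so for $\beta=b$ it is a multiple of
\[
 \mb FT+T\mb F-[[c_2,T],W]+2\{W,T\}.
\]
Consider the component $T^e$ on $V[\sigma]$, and put $y=y_e$, $y'=-1-y$. The
second equation of (\ref{alt}) says that $X=(\mb F-W)T^e$ equals
$T^e(\mb F-W)$. Multiplying by $Y$ on either side and using (I), we get
$y'X=(1-y')WT^e$ and $yX=(1-y)T^eW$. So our expression is
\[
 2X+2(1-y')WT^e+2(1-y)T^eW=2(1+y'+y)X=0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{class}}

Part 1) is contained in Lemma \ref{det}. Suppose that $Q>0$. If
$|y_e+\frac12|<1$, then $y_e$ is $0$, $-1$ or $-\frac12$, and (\ref{Q}) reads
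$QT^e=0$, $T^eQ=0$ or $QT^e=-T^eQ$. Each of these forces $T^e=0$. So the
monopole is regular.

For a regular monopole, the last equation of (\ref{Q}) is solved by the
operator $Q_0$ which equals $\prod_{l_j\neq0}|l_j|^{-1}$ on $V[\sigma]$. Hence
$q=QQ_0^{-1}$ is positive and commutes with $S$, $T$ and $U_\infty$. Decompose
$V$ into irreducible monopoles on which $q$ and $U_\infty$ are scalars. Lemma
\ref{mono} identifies them, and on $V(\mu)$ the Coulomb charge of $h_\mu$ is a
positive multiple of $Q_0$. This proves 2).

If $V$ is irreducible, $Q$ is a scalar, and by (\ref{Q}) we may change its
sign. Since $\mathcal B_\mu$ is a point only when $\mu_1=\dots=|\mu_{k+1}|$,
part 3) follows from 2). \hfill$\square$

\medskip
Lemma \ref{det} also supplies the models for a general representation which
were left open in \cite{N2}. Let $V$ be any irreducible $\mr{Spin}(D)$-module
and $T_a=S_{0a}$, so that the connection is flat, $W=0$ and $C$ is a scalar.
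For odd $D$, (\ref{Q}) is solved by $Q=\prod_jl_j^{-1}$ if the $l_j$ are not
integers, and by $Q=\delta_{l_k,0}\prod_{j<k}l_j^{-1}$ if they are. For even
$D$, take two copies of $V$ and reverse the sign of $T^0$ in the second, which
keeps it flat. Then (\ref{Q}) is solved by $\prod_jl_j^{-1}$ times the
exchange of the copies. In general these $Q$ are not definite.

\subsection{The symmetry algebra}

From now on $h=h_\mu$ and $h_0=h+Q/r$. By Lemmas \ref{mono} and \ref{det}, $A$
commutes with $h$, and this remains true when $Q$ is multiplied by any real
number. Put
\[
 K_\alpha=A_\alpha-x_\alpha h=\half\{\pi_\gamma,L_{\alpha\gamma}\}-x_\alpha h_0,
 \qquad \mathcal D=r\partial_r+\frac m2 .
\]
From $[h,x_\alpha]=-i\pi_\alpha$, and from homogeneity, we find
\begin{equation}\label{conf}
 [K_\alpha,x_\beta]=-iL_{\alpha\beta}+\delta_{\alpha\beta}\mathcal D,\qquad
 [\mathcal D,x_\alpha]=x_\alpha,\qquad[\mathcal D,K_\alpha]=-K_\alpha .
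\end{equation}
Since $A_\alpha A_\beta=K_\alpha A_\beta+x_\alpha A_\beta h$, it follows that
\[
 [A_\alpha,A_\beta]=[K_\alpha,K_\beta]-2iL_{\alpha\beta}h .
\]
So $[K_\alpha,K_\beta]$ commutes with $h$. By (\ref{conf}) and the Jacobi
identity it commutes with every $x_\gamma$, so it is an endomorphism field.
Such a field commutes with $h$ only if it is parallel. As it is homogeneous of
degree $-2$, it vanishes. This proves part 1) of Theorem \ref{main}.

It also shows that $L$, $x$, $K$ and $i\mathcal D$ span a copy $\mathfrak g$ of
$\so(D+1,1)$. The operators $L_{\alpha\beta}$ and $J_\alpha=K_\alpha-\half x_\alpha$
span $\mathfrak k=\so(D+1)$, and $(K_\alpha+\half x_\alpha,\,-i\mathcal D)$ is
a vector operator for $\mathfrak k$ whose commutators lie in $\mathfrak k$.

The equation $[h,A_\alpha]=0$ can be written as $hK_\alpha=K_\alpha^\dagger h$,
where $K_\alpha^\dagger=K_\alpha+i\pi_\alpha$ is the formal adjoint. It holds
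for every multiple of $Q$, so it holds for $h_0$ and for $Q/r$ separately.
Consequently the generators of $\mathfrak g$ are formally symmetric for the
inner product
\[
 (\phi,\psi)=\int\langle\phi,Q\psi\rangle\,\frac{d^Dx}r ,
\]
and $\mathfrak k$ commutes with the Sturm operator
\[
 \Gamma=rQ^{-1}(h_0+\half).
\]

\section{The spectrum analysis}

We first diagonalize $\Gamma$ and then return to $h$.

\subsection{Leading terms}

Let $\ms P$ be the space of finite sums $e^{-r}\sum_sr^sv_s$, where
$s\in\mu_1+\bb Z$ and the $v_s$ are $\mr{Spin}(D)$-finite sections over the
unit sphere. The largest $s$ with $v_s\ne0$ is called the degree, that $v_s$
the leading coefficient, and the smallest such $s$ the order. Both
$\mathfrak g$ and $\Gamma$ act on $\ms P$.

In polar coordinates $h_0=-\half(\partial_r^2+\frac mr\partial_r)+B/(2r^2)$, where
\begin{equation}\label{B}
 B=\half L_{\alpha\beta}L_{\alpha\beta}-c_2+T_aT_a+W+B'
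\end{equation}
and $B'$ is linear in $T$. Thus
\begin{equation}\label{rad}
 \Gamma(e^{-r}r^sv)=e^{-r}Q^{-1}\Bigl[\bigl(s+\tfrac m2\bigr)r^sv
 +\half\bigl(B-s(s+m-1)\bigr)r^{s-1}v\Bigr].
\end{equation}
Now $J_\beta=\half\{\pi_\alpha,L_{\beta\alpha}\}-x_\beta(h_0+\half)$, and
$\pi_\alpha$ acts on leading coefficients as $in_\alpha$. So $J_\beta$ does not
raise the degree, and it acts on the coefficient of top degree $s$ as
\[
 in_\alpha L_{\beta\alpha}-sn_\beta .
\]
This operator does not involve $T$, so it preserves the sections with values
in each $V_\sigma$. Call the resulting $\mathfrak k$-module $I(\sigma,s)$.

Evaluation at $o$ commutes with $\so(m)$, turns $-J_0$ into $s$, and kills the
images of the operators $J_b-iL_{b0}$. Hence $I(\sigma,s)$ is a principal
series module of the real form $\so(D,1)$ of $\mathfrak k_{\bb C}$. Take $-J_0$
as the first Cartan generator of $\mathfrak k$, followed by those of $\so(m)$.
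We use two standard facts \cite[Chapters VII and VIII]{Kn}. First,
$I(\sigma,s)$ has the infinitesimal character $(s+\frac m2,l_1,\dots,l_k)$.
Second, by Frobenius reciprocity, a finite dimensional irreducible module
embeds in $I(\sigma,s)$ if and only if its highest weight is $(s,\sigma)$, and
the embedding is then unique up to a scalar.

On a finite dimensional irreducible $\mathfrak k$-submodule of $\ms P$, the
coefficient of top degree $s$ is an injective module map. So the highest weight
is $(s,\sigma)$ with $\sigma\in\mathcal B_\mu$, and the leading coefficients
take values in $V_\sigma$. Each weight occurs at most once in $\ms P$, for
otherwise a combination of two copies would have smaller degree. Since $\Gamma$
commutes with $\mathfrak k$, (\ref{rad}) shows that it acts on this submodule
by the scalar
\begin{equation}\label{N}
 N_{s,\sigma}=\frac{s+m/2}{Q_\sigma}.
\end{equation}

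\subsection{The ground states}

Let $\underline\sigma=(\mu_2,\dots,\mu_{k+1})$, so that $Q_{\underline\sigma}=1$.
Let $\underline\lambda$ be the $\mr{Spin}(D)$-weight $\underline\sigma$ for odd
$D$, and $(\underline\sigma,\mu_{k+1})$ for even $D$. The only
$\sigma\in\mathcal B_\mu$ which interlaces $\underline\lambda$ is
$\underline\sigma$. So $\underline\lambda$ occurs exactly once among the
sections over the sphere, and $B'$, which changes $\sigma$, vanishes on it.

Put $\epsilon=\mu_{k+1}^2$ for even $D$ and $\epsilon=0$ for odd $D$. On this
type,
\[
 \half L_{\alpha\beta}L_{\alpha\beta}-c_2=\sum_{j=1}^k\mu_{j+1}+\epsilon,\qquad
 \vartheta=\Bigl(\mu_1+\frac{m-1}2\Bigr)^2+\sum_{j=1}^k\bigl(l_j-\half\bigr)^2-\epsilon ,
\]
where the $l_j$ belong to $\underline\sigma$ and $\vartheta$ is read off from
$p_\mu$. Substituting in (\ref{theta}) and (\ref{B}), we get
\begin{equation}\label{scalar}
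 B=\mu_1(\mu_1+m-1)\quad\text{on the type }\underline\lambda .
\end{equation}
So for $v\neq0$ of this type, $\psi_0=e^{-r}r^{\mu_1}v$ satisfies
$\Gamma\psi_0=N_0\psi_0$ with $N_0=\mu_1+\frac m2$.

We claim that $\ms V_0=U(\mathfrak k)\psi_0$ is irreducible with highest weight
$\mu$. By (\ref{rad}), a solution in $\ms P$ of $\Gamma\psi=N_0\psi$ of type
$\underline\lambda$ has degree $\mu_1$, and so it is determined by its leading
coefficient. The centre of $U(\mathfrak k)$ therefore acts on $\psi_0$, and on
$\ms V_0$, by the character of $I(\underline\sigma,\mu_1)$. This character has
$N_0$ as an entry. Suppose that $\ms V_0$ had a nonzero element of degree
$s<\mu_1$. Some $I(\sigma,s)$ would then have the same character, and
$s+\frac m2>0$ by (\ref{rad}). But then all of $s+\frac m2,l_1,\dots,l_k$ are
smaller than $N_0$ in absolute value, a contradiction. Hence $\ms V_0$ embeds
in $I(\underline\sigma,\mu_1)$. The submodule of highest weight $\mu$ contains
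the type $\underline\lambda$, and so contains $v$. The claim follows.

Next we bound the order. Apply Lemma \ref{box} to the $\so(D)$-module $\ms V_0$
and the vector operator $J$. By the branching rule, every type in $\ms V_0$ is
reached from $\underline\lambda$ in at most $\mu_1$ steps if $D$ is odd, and in
at most $\mu_1+\frac12$ steps if $D$ is even. Each step lowers the order by at
most one. So all elements of $\ms V_0$ have
\begin{equation}\label{ord}
 \text{order}>-\frac{D-2}2 .
\end{equation}

\subsection{The Sturm basis}

Let $\ms V=U(\mathfrak g)\ms V_0$. It is a sum of finite dimensional
$\mathfrak k$-modules. So it is multiplicity free and stable under $\Gamma$,
with eigenvalues (\ref{N}). By the Poincar\'e--Birkhoff--Witt theorem,
$\ms V=\bb C[x]\,\bb C[\mathcal D]\,\ms V_0$. Hence (\ref{ord}) holds on all of
$\ms V$. It follows that $\psi/r$ and $\nabla\psi$ are square integrable for
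$\psi\in\ms V$, and that integration by parts produces no boundary terms. Thus
$\ms V$ is unitary for $(\ ,\ )$. It is irreducible, being generated by a
$\mathfrak k$-type of multiplicity one.

We show that its $\mathfrak k$-types are exactly the $(s,\sigma)$ with
$s\ge\mu_1$ and $\sigma\in\mathcal B_\mu$. By Lemma \ref{box}, applied to
$\so(D+1)$, they form a product of intervals. It suffices to find the range of
$s$ and the range of $\sigma$.

The value $s=\mu_1$ occurs, and multiplication by $x_\alpha$ shows that $s$ is
unbounded. If $(s,\underline\sigma)$ occurs, it contains an eigenfunction of
$\Gamma$ of type $\underline\lambda$. By (\ref{rad}), (\ref{scalar}) and
(\ref{ord}), that function has order $\mu_1$, so $s\ge\mu_1$.

For the range of $\sigma$, note that
\[
 \Gamma+[\mathcal D,\Gamma]=rQ^{-1},\qquad[x_\alpha,\Gamma]=irQ^{-1}\pi_\alpha .
\]
These operators preserve $\ms V$. Hence so does
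$rQ^{-1}\Sigma_{\alpha\beta}$, since
$\Sigma_{\alpha\beta}=L_{\alpha\beta}-x_\alpha\pi_\beta+x_\beta\pi_\alpha$.
The span of the values at $o$ of the leading coefficients of $\ms V$ is
therefore stable under $Q^{-1}$, $S$ and $T$. By Lemma \ref{mono} it is all of
$V(\mu)$, so every $\sigma\in\mathcal B_\mu$ occurs.

The same argument shows that the values of $\ms V$ at any point span the fibre
there. Now let $u$ be square integrable, with or without the weight $Q/r$, and
suppose that $(u,\psi)=0$ for all $\psi\in\ms V$. The function
$f=\langle u,Q\psi\rangle/r$ is integrable against $e^{r/2}$, and all its
moments vanish because $\ms V$ is stable under $\bb C[x]$. So $f=0$ almost
everywhere. As $\ms V$ has a countable basis, we conclude that
\begin{equation}\label{dense}
 (u,\ms V)=0\quad\Longrightarrow\quad u=0 .
\end{equation}

\subsection{The bound states}

Let $\{\psi_i\}$ be an orthonormal basis of $\ms V$ adapted to the
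$\mathfrak k$-types, with $\Gamma\psi_i=N_i\psi_i$. For $\omega>0$ put
$\psi_i^\omega(x)=\omega^{m/2}\psi_i(\omega x)$. By (\ref{dense}), these
sections form a complete orthonormal system for $(\ ,\ )$. By homogeneity,
\begin{equation}\label{sturm}
 \bigl(h+\half\omega^2\bigr)\psi_i^\omega=(\omega N_i-1)\,\frac Qr\,\psi_i^\omega .
\end{equation}
For a compactly supported smooth section $\phi$, Parseval's identity gives
\[
 \bigl\langle\phi,(h+\half\omega^2)\phi\bigr\rangle_{L^2}
 =\sum_i(\omega N_i-1)\,|(\psi^\omega_i,\phi)|^2 .
\]
We have $N_i\ge N_0>0$, and only finitely many $N_i$ lie below any given bound.
So $h\ge-1/(2N_0^2)$, and by the min-max principle the negative spectrum of the
Friedrichs extension is discrete.

By (\ref{ord}) and a cut-off at $0$ and $\infty$, each $\psi_i^\omega$ lies in
the form domain. By (\ref{sturm}), $h\psi^\omega_i$ is square integrable, so
$\psi_i^\omega$ lies in the domain of the extension. If $\omega N_i=1$, it is
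an eigenfunction with energy $-1/(2N_i^2)$.

Conversely, let $hu=-\half\omega^2u$. Pairing with (\ref{sturm}) gives
$(\psi_i^\omega,u)=0$ whenever $\omega N_i\ne1$. By (\ref{dense}), $u$ is a
linear combination of the finitely many $\psi_i^\omega$ with $\omega N_i=1$.

Let $\ms H_{I,\sigma}$ be the $\mathfrak k$-type $(I+\mu_1,\sigma)$ of $\ms V$,
dilated by $\omega=1/N_{I+\mu_1,\sigma}$. By (\ref{N}) its energy is
$E_{I,\sigma}$, and we have shown that these spaces span all negative energy
eigenfunctions. On $\ms H_{I,\sigma}$ the operator
$(-2h)^{-1/2}A_\alpha=\omega^{-1}K_\alpha-\half\omega x_\alpha$ is the dilate
of $J_\alpha$, and by (\ref{ord}) it is symmetric for the $L^2$ inner product.
This proves parts 2), 3) and 4) of Theorem \ref{main}. \hfill$\square$

\appendix
\section{Proof of Lemma \ref{gen}}

In both parts $[T_a,T_b]$ preserves $V[\sigma]$, and we work on that space. Let
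$R(z)=(z-Y)^{-1}$. Then
\[
 \tr R(z)=\sum_e\frac{\dim V_{\sigma+e}}{\dim V_\sigma}\,\frac1{z-y_e},
\]
the sum being over the constituents of $V_\sigma\otimes\bb C^m$. Comparing
residues by means of Weyl's dimension formula gives the formula of Perelomov
and Popov \cite{PP}, in the form
\begin{equation}\label{g}
 g(z):=\tr R(z)+\frac{2z}{2z+1}
 =\frac{2z+2}{2z+1}\cdot\frac{(z+1-\eta)P(z+1)}{(z+\eta)P(z)} .
\end{equation}
Taking $Z=R(z)$ in (\ref{transp}) and using $YR=zR-1$, we get
$R^t(z+1+Y)=1+\tr R-R$. In partial fractions this is
\begin{equation}\label{Rt}
 R(z)^t=-\frac{R(z)}{2z+1}-g(z)R(-1-z).
\end{equation}

Let $\Theta=\sum_e(T^{-e}_aT^e_b)$, so that $\mb F=\mb S+\Theta-\Theta^t$. By
(\ref{proj}),
\[
 \varphi(z):=\tr(\Theta R(z))=\sum_e\frac{u_e}{z-y_e}.
\]
We have $\tr(\Theta^tR)=\tr(\Theta R^t)$ and
$\tr(\mb SR)=(z-\frac{m-2}2)\tr R-m$. So (\ref{Rt}) gives
\[
 \tr(\mb FR)=\Bigl(z-\frac{m-2}2\Bigr)\tr R-m
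 +\frac{2z+2}{2z+1}\,\varphi(z)+g(z)\varphi(-1-z).
\]
Substitute $\varphi=z+\frac m2-W/(z+1)-\Phi$, where for the moment $W$ is any
invariant operator, and use (\ref{g}). The result is
\begin{align}
 \frac Wz\tr R-\tr(\mb FR)&=\frac{2z+2}{2z+1}\,\Phi(z)+g(z)\Phi(-1-z)\nonumber\\
 &=\frac{(2z+2)\bigl(p(z)-p(-1-z)\bigr)}{(2z+1)(z+\eta)P(z)} .\label{key}
\end{align}

\textbf{Proof of part 1).} If $\mb FY=W$, then $z\,\mb FR=\mb F+WR$. As
$\tr\mb F=0$, the left side of (\ref{key}) vanishes, and so $p(z)=p(-1-z)$. By
its definition $p$ has no pole except possibly at $-1$, and the symmetry
excludes that one. Hence $p$ is a monic polynomial of degree $k+1$ in $\xi^2$.
Comparing
\[
 \Phi(z)=z+\frac m2-\frac{T_aT_a+W}z+O(z^{-2})
\]
with the expansion of $p/((z+\eta)P)$ at infinity gives (\ref{theta}).

\textbf{Proof of part 2).} If $T^e\ne0$ on $V_\sigma$, then the eigenvalue
$y_e$ of $Y$ belongs to only one constituent of $V_\sigma\otimes\bb C^m$. So
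$\Theta$ is a function of $Y$, by (\ref{proj}). By (\ref{Rt}) so is
$\Theta^t$, and therefore $\mb F=f(Y)$ for some function $f$. By (\ref{key}),
$\tr(f(Y)R)=(W/z)\tr R$. The residue at an eigenvalue $y\neq0$ gives
$yf(y)=W$. If $0$ is an eigenvalue, the left side has at most a simple pole
there, which forces $W=0$. Thus $\mb FY=W$, and taking the trace shows that
$W$ is the operator (\ref{FW}). \hfill$\square$

\end{document}
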